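\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
\bf THE THIRD MOMENT OF $\zeta'/\zeta$: ITS RANGE AND ITS HYPOTHESES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of the Riemann $\zeta$-function, with multiplicity. There are $N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T)$ of them with $0<\gamma\le T$. The Riemann Hypothesis (RH) fixes the numbers $\beta$. The GUE Hypothesis predicts that the numbers $\gamma$ are spaced like the eigenvalues of a large random matrix. It goes back to Montgomery [M], and is supported by the theorems of Hejhal [H] and Rudnick and Sarnak [RS] for test functions with restricted Fourier support. As in [F2], GUE$N$ denotes this prediction for the correlations of order at most $N$.

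These correlations control mean values of $\zeta'/\zeta$. On RH, Goldston, Gonek and Montgomery [GGM] showed that GUE2 is equivalent to a formula for the mean square. For the third moment
$$
I(a,T)=\int_{-T}^T\Big|\frac{\zeta'}{\zeta}(\half+a+it)\Big|^2\,\frac{\zeta'}{\zeta}(\half+a+it)\,dt,
$$
Farmer [F2] proved, on RH and GUE3, that
\begin{equation}\label{farmer}
I(a,T)\sim T\log T\,\frac{T^{-2a}}{2a^2}
\end{equation}
when $a\asymp1/\log T$. Farmer, Gonek, Lee and Lester [FGLL] and Rodgers [R1] [R2] have since treated all higher moments, and ratios of $\zeta$-functions, at the same distance from the critical line. Ge [Ge] evaluated the even moments of $|\zeta'/\zeta|$ as $a\log T\to0$. All of this work assumes RH. When $a\log T\to\infty$ with $a\to0$, Lester [Le] proved a central limit theorem, but the limiting Gaussian has third moment zero and does not reveal the size of $I(a,T)$. Ye [Y] has proved the two-over-two ratios conjecture, on RH, when the denominator shifts are $o(1)$ and $\gg(\log T)^{-1/2+\varepsilon}$.

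We give one formula for all $0<a\le\frac14$, and use it to find where \eqref{farmer} stops being true. Write GUE3$(R)$ for the statement that GUE3 holds with error $O(1/R)$ for zeros at most $R$ mean spacings apart; the precise definition is in Section 2. The case $R=1$ is a theorem, and GUE3 itself says that GUE3$(R)$ holds for some $R=R(T)\to\infty$. Put
$$
P(a)=\sum_p\frac{\log^3p}{(p^{1+2a}-1)^2}.
$$

\begin{theorem}\label{main}
Assume RH and GUE3$(R)$, where $1\le R\le\log T$. Then, uniformly for $0<a\le\frac14$,
$$
I(a,T)=T\log T\,\frac{T^{-2a}}{2a^2}
\left(1+O\Big(\frac1{R^{1/10}}+\frac{(a\log T)^4}{R^{1/2}}\Big)\right)-2\,T\,P(a).
$$
\end{theorem}

The error term carries the same factor $T^{-2a}$ as the main term. For this reason a very weak rate in GUE3 is enough to follow \eqref{farmer} until it has dropped by a factor $\log^3T$.

\begin{corollary}\label{cor}
Assume RH. Let $0<a\le\frac14$, and fix $\varepsilon,B>0$.

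\noindent{\rm(i)} With no further hypothesis, $I(a,T)\sim-2TP(a)$ uniformly for $a\log T\ge(\frac32+\varepsilon)\log\log T$.

\noindent{\rm(ii)} On GUE3, \eqref{farmer} holds uniformly for $0<a\le B/\log T$.

\noindent{\rm(iii)} On GUE3$(R)$ with $R=(\log\log T)^9$ we have, uniformly in $a$,
$$
I(a,T)=(1+o(1))\,T\log T\,\frac{T^{-2a}}{2a^2}-(2+o(1))\,TP(a).
$$
If we write $a\log T=\frac32\log\log T-\log\log\log T+\lambda$, then \eqref{farmer} holds if and only if $\lambda\to-\infty$. For fixed $\lambda$,
$$
\frac{I(a,T)}T\longrightarrow\frac29\,e^{-2\lambda}-2\sum_p\frac{\log^3p}{(p-1)^2}.
$$
\end{corollary}

We also examine the two hypotheses behind \eqref{farmer}. Without RH the path of integration may run through a pole. So let $I^*(a,T)$ be the same integral, omitting those $t$ for which a zero lies at distance less than $a/2$ from $\half+a+it$. On RH nothing is omitted.

\begin{theorem}\label{norh}
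Assume GUE3, but not RH, and fix $B>0$. Uniformly for $0<a\le B/\log T$, the omitted set has measure $o(aT\log T)$, and
$$
I^*(a,T)\sim T\log T\,\frac{T^{-2a}}{2a^2}.
$$
Moreover, \eqref{farmer} itself holds for all $a\asymp1/\log T$ if and only if, for each $C$, only finitely many zeros have $0<(\beta-\half)\log|\gamma|\le C$.
\end{theorem}

It is reported in [Y] that a proof of RH has been announced. We do not rely on this. If it is confirmed, RH may be deleted from Theorem \ref{main}, which then contains Theorem \ref{norh}.

Finally, one may ask whether GUE2 would suffice for \eqref{farmer}. In the other direction, Farmer asked whether his ratios conjecture, which implies \eqref{farmer}, implies GUE3. Theorem \ref{models} shows that for ensembles of unitary matrices both answers are no, even when all the Rudnick--Sarnak correlations hold exactly.

Section 2 states the hypotheses and the known results that we use. Section 3 treats unitary matrices. Section 4 proves the three results above. Section 5 constructs the ensembles and says what remains open.

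\section{The GUE Hypothesis}

Throughout, $T$ is large, $L=\log T$, $A=aL$, and $e(x)=e^{2\pi ix}$. A \emph{test function} on $\R^k$ is a continuous function of the differences $x_i-x_j$ which vanishes when one of them is large. Put
$$
S_k(T,f)=\sideset{}{'}\sum_{0<\gamma_1,\dots,\gamma_k\le T}f\Big(\frac{L\gamma_1}{2\pi},\dots,\frac{L\gamma_k}{2\pi}\Big),\qquad
W_k(x)=\det K(x_i-x_j),\qquad K(u)=\frac{\sin\pi u}{\pi u},
$$
where the prime restricts the sum to distinct indices. Then GUE$N$ asserts that
\begin{equation}\label{gue}
\frac{2\pi}{TL}S_k(T,f)=\int_{\R^{k-1}}(fW_k)(0,x_2,\dots,x_k)\,dx_2\cdots dx_k+o(1)
\end{equation}
for $2\le k\le N$ and all smooth test functions. Only the ordinates occur, so this makes sense without RH.

We define GUE3$(R)$ to be \eqref{gue} for $k=2,3$ with error $O(1/R)$, uniformly over those $f$ which are bounded by $1$, have Lipschitz constant at most $1$, and are supported where all $|x_i-x_j|\le R$. For fixed $R$ these functions form a compact set in the supremum norm. Since $S_k$ is a positive functional, GUE3 gives uniform convergence on this set, and hence GUE3$(R)$ for some $R\to\infty$. The converse is clear. The lower order terms conjectured in [CS] suggest that a small power of $\log T$ is an admissible $R$.

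Let $\E$ and $\|\cdot\|_q$ denote the mean and the $L^q$ norm for $t$ uniformly distributed in $[0,T]$. Put $x_\rho=L(\gamma-t)/2\pi$. If $F$ is continuous and supported in $[-L,L]^k$, and $f(x)=\int F(x_1-u,\dots,x_k-u)\,du$, then
\begin{equation}\label{local}
\E\sideset{}{'}\sum F(x_{\rho_1},\dots,x_{\rho_k})=\frac{2\pi}{TL}S_k(T,f)+O\Big(\frac{L^k\sup|F|}{T}\Big).
\end{equation}
The error comes from zeros within $O(1)$ of the ends of $[0,T]$. For this $f$ the integral in \eqref{gue} equals $\int_{\R^k}FW_k$.

Let $S(t)=\pi^{-1}\arg\zeta(\half+it)$, so that $S(t)\ll\log(t+2)$. We use three unconditional theorems. For each fixed positive integer $q$,
\begin{align}
\int_0^T|S(t+h)-S(t)|^{2q}\,dt&\ll T\log^q(2+hL)\qquad(0<h\le1),\label{fujii}\\
\int_0^T|S(t)|^{2q}\,dt&\ll T\log^qL,\label{selberg}\\
\#\{\rho:\ \beta\ge\half+\delta,\ 0<\gamma\le T\}&\ll T^{1-\delta/4}L\qquad(0\le\delta\le\half).\label{density}
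\end{align}
The first is due to Fujii [Fu]; see also [Ts]. The other two are due to Selberg [Se].

Extend $N$ to an odd function on $\R$. Let $\vartheta$ be the Riemann--Siegel theta function, and put $S_0=N-\vartheta/\pi$. Thus $S_0=S+1$ on the positive axis, and $\vartheta'(v)=\half\log(2+|v|)+O(1)$. The discrepancy of the points $x_\rho$ is
$$
D(u)=S_0(t+2\pi u/L)-S_0(t).
$$
For fixed $q$ it satisfies
\begin{equation}\label{disc}
\|D(u)-D(u_0)\|_q\ll(1+|u-u_0|)^{1/2}\qquad(u\in\R,\ |u_0|\le L^2).
\end{equation}
Indeed, with $h=2\pi|u-u_0|/L$, use \eqref{fujii} if $h\le1$, use \eqref{selberg} if $1<h\le T$, and use the pointwise bound if $h>T$.

By \eqref{disc}, the number of $x_\rho$ in $[m,m+1)$ has norm $O((1+|m|)^{1/2})$. Hence
\begin{equation}\label{V}
V=\sum_\rho\frac1{1+x_\rho^2}\quad\text{satisfies}\quad\|V\|_q\ll1.
\end{equation}
Let $n_\rho$ be the number of zeros with ordinate within $2\pi/L$ of $\gamma$. We have $n_\rho\ll L$ always, and $n_\rho\ll V$ when $|t-\gamma|\le1/L$. Applying \eqref{V} with exponent $q+1$ gives
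\begin{equation}\label{cluster}
\sum_{0<\gamma\le T+1}n_\rho^q\ll TL.
\end{equation}
In particular GUE3$(1)$ is true.

\section{GUE, ratios, and unitary matrices}

Write the eigenvalues of an $n\times n$ unitary matrix as $z_i=e(x_i/n)$, with $x_i\in\R/n\Z$. Under Haar measure the $x_i$ have a density $h(x)$ proportional to $\prod_{i<j}|z_i-z_j|^2$. Their correlation functions are
$$
W_{k,n}(x)=\det K_n(x_i-x_j),\qquad K_n(u)=\frac{\sin\pi u}{n\sin(\pi u/n)}.
$$
These lie in $[0,1]$ and tend locally uniformly to $W_k$. The analogues of $\zeta$ and $\zeta'/\zeta$ are
$$
Z(r)=\prod_i(1-rz_i),\qquad X_n(r)=-r\frac{Z'}{Z}(r)=\sum_iy_i,\qquad y_i=\frac{rz_i}{1-rz_i},
$$
with $r=e^{-A/n}$. The next lemma is an instance of the loop equations of random matrix theory (see [BH]). It replaces the computer calculation in [F2].

\begin{lemma}\label{loop}
For $|r|<1$ we have the pointwise identity
\begin{equation}\label{loopid}
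h\,X_n(r)^2=h\sum_j\big(y_j^2-(n-1)y_j\big)+\frac n{2\pi i}\sum_jy_j\frac{\partial h}{\partial x_j}.
\end{equation}
The Haar average of $X_n(r)^2\,\overline{X_n(\bar r)}$ is $n\,r^{2n+2}/(1-r^2)^2$.
\end{lemma}

\begin{proof}
The identity follows from
$$
y_jy_k=\frac{z_ky_j-z_jy_k}{z_j-z_k}\quad(j\ne k),\qquad
\frac n{2\pi i}\,\frac{\partial\log h}{\partial x_j}=n-1+\sum_{k\ne j}\frac{2z_k}{z_j-z_k}.
$$
For the average we may take $r$ real, by analyticity. Multiply \eqref{loopid} by $\overline{X_n}$ and integrate by parts. The operator $\frac n{2\pi i}\partial/\partial x_j$ sends $y_j$ to $y_j+y_j^2$, and $\bar y_j$ to $-\sum_{k\ge1}kr^kz_j^{-k}$. The Haar average of $|\sum_jz_j^k|^2$ is $\min(k,n)$. So the required average is
$$
-n\int h\,|X_n|^2+n\sum_{k\ge1}kr^{2k}=n\sum_{k>n}(k-n)r^{2k}=\frac{n\,r^{2n+2}}{(1-r^2)^2}.\qedhere
$$
\end{proof}

Thus the analogue of \eqref{farmer} is that the average of $n^{-3}|X_n|^2X_n$ tends to $e^{-2A}/4A^2$.

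The conjecture of [F1], which is (3.0) in [F2], evaluates the mean of a ratio of two $\zeta$-functions over two $\zeta$-functions. By the functional equation of $Z$, its analogue is that the average of
\begin{equation}\label{ratio}
\prod_{l=1}^m\frac{Z(u_l)}{Z(w_l)}\qquad(u_l,w_l\in\mathbb C,\ |w_l|\ne1)
\end{equation}
takes its Haar value when $m=2$. Differentiating the conjecture gives both GUE2 and \eqref{farmer}, and it is suggested in [F2] that it might also give GUE3.

By an \emph{ensemble} we mean a probability measure on $(\R/n\Z)^n$, for each large $n$, which is invariant under permutations, common translations, and $x\mapsto-x$. Call it \emph{$B$-exact} if it agrees with Haar measure on every character $e(\xi\cdot x)$ with $\xi\in n^{-1}\Z^n$ and $\max|\xi_i|\le B$. Already for $B=1$ this includes the range $\sum|\xi_i|<2$ of [RS], for correlations of every order.

\begin{theorem}\label{models}
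Fix $B\ge1$.

\noindent{\rm(a)} There is a $B$-exact ensemble which has exactly the Haar pair correlation, but for which the average of $n^{-3}|X_n|^2X_n$ tends to a limit different from $e^{-2A}/4A^2$, for every $A>0$ outside a discrete set.

\noindent{\rm(b)} For each $m\ge2$ there is a $B$-exact ensemble for which the correlations of order at most $m$, and all the averages of \eqref{ratio}, take exactly their Haar values, but whose correlation of order $m+1$ does not tend weakly to $W_{m+1}$.
\end{theorem}

The proof is in Section 5. The closest earlier examples are those of Lagarias and Rodgers [LR] and Tao [Ta]. They have the Rudnick--Sarnak correlations, but they live on a lattice and so fail GUE2.

\section{Proof of Theorems \ref{main} and \ref{norh}}

Write $X=\zeta'/\zeta$. For $s=\half+a+it$, call $t$ \emph{good} if no zero lies at distance less than $a/2$ from $s$. Let $X^*(s)$ equal $X(s)$ for good $t$, and $0$ otherwise. By conjugation, $I$ and $I^*$ are twice the real parts of the corresponding integrals over $[0,T]$.

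We first move all the zeros onto the critical line, and express the result through $D$. Najnudel and Nikeghbali [NN] use the same device to study the distribution of $X$ on the line itself. For $\Re\alpha>0$ put
\begin{equation}\label{Y}
\kappa(u)=\frac1{\alpha-2\pi iu},\qquad Y(\alpha)=\int_\R\kappa\,dD=-\int_\R\kappa'(u)D(u)\,du.
\end{equation}
Since $\int\kappa'=0$, we may subtract $D(u_0)$ from $D(u)$, where $u_0=\Im\alpha/2\pi$. Then \eqref{disc} gives, for fixed $B$ and $q$,
\begin{equation}\label{Ybound}
\|Y(\alpha)\|_q\ll1/\Re\alpha\qquad(0<\Re\alpha\le B,\ |\Im\alpha|\le L^2).
\end{equation}

Let $G(s)=\half\frac{\Gamma'}{\Gamma}(s/2)-\half\log\pi$. The function $\vartheta'(v)=\Re G(\half+iv)$ is even, so Poisson's formula gives
$$
\frac1\pi\int_\R\frac{\vartheta'(v)}{w-iv}\,dv=G(\half+w),
$$
first for $w>0$ and then for $\Re w>0$. This integral, and the sums over zeros below, are taken symmetrically. With $s=\half+\alpha/L+it$ it follows that
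\begin{equation}\label{proj}
LY(\alpha)=\sum_\rho\frac1{z_\rho}-G(s),\qquad z_\rho=s-\half-i\gamma.
\end{equation}
Compare this with $X(s)=\sum_\rho(s-\rho)^{-1}-G(s)-1/s-1/(s-1)$, pairing $\rho$ with $1-\bar\rho$. For $\half<\Re s\le\frac34$ we get
\begin{equation}\label{XY}
X(s)=LY(\alpha)+\sum_{\beta>1/2}\frac{2(\beta-\half)^2}{z_\rho\,(s-\rho)(s-1+\bar\rho)}+O(1).
\end{equation}
On RH the sum is empty.

The theorems rest on two propositions, neither of which assumes RH.

\begin{proposition}\label{middle}
Assume GUE3$(R)$ with $1\le R\le L$, and fix $B$. If $\alpha=A+ib$ with $0<A\le B$ and $|b|\le R$, then
$$
\E\,Y(\alpha)^2\,\overline{Y(\bar\alpha)}=\frac{e^{-2\alpha}}{4\alpha^2}+O(A^{-4}R^{-1/2}).
$$
\end{proposition}

\begin{proposition}\label{small}
Assume GUE3$(R)$ with $1\le R\le L$. If $0<A\le1$, then
$$
\int_0^T\big(|X^*|^2X^*\big)(\half+a+it)\,dt=\frac{TL}{4a^2}\big(1+O(A^{1/2}+R^{-3/8})\big).
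$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
When $A\le1$ the term $TP(a)\ll T$ is absorbed by the error. If $A\le R^{-1/5}$, use Proposition \ref{small} and $T^{-2a}=1+O(A)$. If $R^{-1/5}\le A\le1$, use Proposition \ref{middle} with \eqref{Ybound} and \eqref{XY}. In both cases the relative error is $O(R^{-1/10})$.

For $A\ge1$ we make the shift complex. On the rectangle
$$
1/L\le\Re z\le\half+1/L,\qquad|\Im z|\le L,
$$
define
$$
\Phi(z)=\frac1{TL^3}\int_{2L}^TX(\half+z+it)^2\,X(\half+z-it)\,dt+\frac{P(z)}{L^3}-\frac{T^{-2z}}{4z^2L^2}.
$$
By RH this is analytic, and $P(z)\ll1$. Also on RH, [T, Theorem 9.6(A)] gives
\begin{equation}\label{trivial}
X(s)\ll L^2\qquad(\Re s\ge\half+1/L,\ |\Im s|\le2T,\ |s-1|\ge\tfrac14).
\end{equation}
Hence $\Phi\ll L^3$ on the horizontal sides. Moreover, if $\Re z\le\frac14$, extending the integral to $[0,T]$ changes it by $O(L^7)$.

On the left side write $z=(1+ib)/L$. By \eqref{Ybound}, \eqref{XY} and H\"older's inequality, $\Phi\ll1$. If $|b|\le R$, Proposition \ref{middle} improves this to $\Phi\ll R^{-1/2}$. Therefore
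$$
\Phi(z)\ll L|z|R^{-1/2}\qquad(\Re z=1/L).
$$

On the right side the Dirichlet series converge absolutely, and the integrand is
$$
-\sum_{m,n}\frac{(\Lambda*\Lambda)(m)\Lambda(n)}{(mn)^{1/2+z}}\Big(\frac nm\Big)^{it}.
$$
Since $(\Lambda*\Lambda)(p^k)=(k-1)\log^2p$, the terms with $m=n$ contribute $-(T-2L)P(z)$ to the integral. The others contribute
$$
\ll\sum_{m\ne n}\frac{(\Lambda*\Lambda)(m)\Lambda(n)}{(mn)^{1+1/L}\,|\log(m/n)|}
\ll L^3+\sum_n\frac{\log^4(2n)}{n^{1+2/L}}\ll L^5,
$$
where the last sum accounts for $\half\le m/n\le2$. Thus $\Phi\ll L^2/T$ on the right side.

These bounds show that
$$
z^{-1}e^{z^2}(T/L^2)^{2z}\,\Phi(z)\ll LR^{-1/2}
$$
on all four sides. By the maximum principle the same bound holds at $z=a$. Convexity gives $L^{4a}\le1+4A$ for $0\le a\le\frac14$, so
$$
\Phi(a)\ll AR^{-1/2}\,T^{-2a}L^{4a}\ll\frac{T^{-2a}}{A^2}\cdot\frac{A^4}{R^{1/2}}.
$$
Multiply by $2TL^3$, take real parts, and restore the range $0\le t\le2L$. This proves the theorem.
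\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\ell=\log L$, and note that $P(a)\asymp1$. If $A\ge(\frac32+\varepsilon)\ell$, the first term in Theorem \ref{main}, with its error, is $O(TL^3A^2e^{-2A})=o(T)$. This holds even for $R=1$, which gives (i). Part (ii) follows on taking $R\to\infty$.

If $R=\ell^9$ and $A\le2\ell$, the relative error in Theorem \ref{main} is $O(\ell^{-1/2})$. Together with (i), this gives the formula in (iii). Its first main term equals $\half Te^{-2\lambda}(\ell/A)^2$, and the remaining assertions follow.
\end{proof}

We now prove the two propositions.

\begin{proof}[Proof of Proposition \ref{middle}]
Fix a smooth $\chi$ with values in $[0,1]$, supported in $[-\half,\half]$ and equal to $1$ on $[-\frac14,\frac14]$. Put $g(u)=\kappa(u)\chi(u/R)$. Since $|b|/2\pi\le R/6$, we have $(\kappa-g)'\ll u^{-2}$ for $|u|\ge R/4$. So \eqref{disc} gives
$$
\Big\|Y(\alpha)-\int g\,dD\Big\|_3\ll R^{-1/2}.
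$$
We also have
\begin{equation}\label{gbounds}
g\ll A^{-1},\qquad g'\ll A^{-2},\qquad\int|g|\ll A^{-1}\log2R.
\end{equation}
The measure $dD$ is the counting measure of the $x_\rho$ minus $\frac2L\vartheta'(t+2\pi u/L)\,du$. For $|u|\le R$ this density differs from $1$ by $O(1/L)$ in the norm $\|\cdot\|_3$. Hence
\begin{equation}\label{trunc}
\Big\|Y(\alpha)-\Big(\sum_\rho g(x_\rho)-\int g\Big)\Big\|_3\ll A^{-1}R^{-1/2}.
\end{equation}
Make this replacement in each of the three factors. By \eqref{Ybound}, the mean changes by $O(A^{-3}R^{-1/2})$.

Multiply out the new product and separate coincident indices. We obtain a constant and finitely many sums of the form \eqref{local}, with $k\le3$. By \eqref{gbounds}, each resulting $f$ has supremum and Lipschitz constant $O(A^{-4}\log^32R)$. It is supported where all $|x_i-x_j|\le R$. Apply GUE3$(R)$ when $k=2,3$, and the formula for $N(T)$ when $k=1$. The result is the same expression computed with the densities $W_k$, which we call $J$, with error
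$$
\ll A^{-4}R^{-1}\log^32R\ll A^{-4}R^{-1/2}.
$$

To evaluate $J$, repeat the truncation for the Haar points $x_i$, extended periodically to $\R$. Now $dD$ is their counting measure minus $du$. The number of points in an interval of length at most $n$ is a sum of independent Bernoulli variables [HKPV], and $D$ is periodic. So \eqref{disc}, \eqref{Ybound} and \eqref{trunc} hold uniformly in $n$. The partial fraction expansion of the cotangent gives
$$
\sum_{l\in\Z}\kappa(x_i+ln)=\frac{\half+y_i}{n}\quad(r=e^{-\alpha/n}),\qquad\int_\R\kappa=\half.
$$
Thus $Y(\alpha)=X_n(e^{-\alpha/n})/n$ in this model. As $n\to\infty$, the mean of the truncated product tends to $J$, and by Lemma \ref{loop} the mean of the full product tends to $e^{-2\alpha}/4\alpha^2$. These limits differ by $O(A^{-3}R^{-1/2})$, as required.
\end{proof}

To handle zeros off the line, put $d_\rho=L(\beta-\half)$ and $V_1=\sum_\rho d_\rho^2/(1+x_\rho^2)$. By H\"older's inequality and \eqref{V},
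\begin{equation}\label{V1}
(\E V_1^3)^2\le\E V^5\cdot\E\sum_\rho\frac{d_\rho^{12}}{1+x_\rho^2}
\ll\frac1{TL}\sum_{0<\gamma\le2T}d_\rho^{12}+\frac{L^{11}}T.
\end{equation}
From \eqref{density} we have $\sum_{0<\gamma\le2T}|d_\rho|^q\ll TL$ for each fixed $q$. Hence $\|V_1\|_3\ll1$.

\begin{proof}[Proof of Proposition \ref{small}]
As in [Ge], the main term comes from one zero at a time. Let
$$
\Sigma=\sum_{|\gamma-t|\le1/L}\frac1{s-\rho},
$$
and let $\Sigma^*$ be $\Sigma$ for good $t$ and $0$ otherwise. Subtract \eqref{proj} at $\alpha=1$ from \eqref{proj} at $\alpha=A$, and insert the result in \eqref{XY}. A zero with $|\gamma-t|>1/L$ contributes $O(L(1+d_\rho^2)/(1+x_\rho^2))$ to $X(s)-LY(1)$. The other zeros contribute $\Sigma+O(LV)$. Therefore
$$
X(s)-\Sigma\ll L(1+|Y(1)|+V+V_1),
$$
and so
\begin{equation}\label{rem}
\|X^*-\Sigma^*\|_3\ll L=A^{2/3}(L/a^2)^{1/3}.
\end{equation}

Put $\eta=\max(A^{1/2},R^{-1/4})$. Call two zeros with distinct indices \emph{close} if $|\gamma-\gamma'|\le\eta/L$. Apply GUE3$(R)$ to $\half\max(\eta-|x_1-x_2|,0)$. Since $W_2(0,u)\ll u^2$, the number of close pairs up to height $T+1$ is
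\begin{equation}\label{close}
\ll TL\big(\eta^3+1/(\eta R)\big)\ll TL\eta^3.
\end{equation}

Expand $|\Sigma^*|^2\Sigma^*$ as a sum over triples of zeros. For good $t$ we have $|s-\rho|^{-1}\ll r_\rho$, where $r_\rho=(a+|t-\gamma|)^{-1}$. If a triple contains two different indices, its term is $O(r_\rho^2r_{\rho'})$, where $\rho$ is the member with the largest $r_\rho$ and $\rho'$ is another member. Each pair arises from $O(n_\rho)$ triples. Since $\min(r_\rho,r_{\rho'})\ll(a+|\gamma-\gamma'|)^{-1}$,
$$
\int_\R r_\rho^2r_{\rho'}\,dt\ll\frac1{a(a+|\gamma-\gamma'|)}.
$$
By \eqref{cluster}, the pairs which are not close contribute $O(TLa^{-2}A/\eta)$ to the integral. By Cauchy's inequality, \eqref{cluster} and \eqref{close}, the close pairs contribute $O(TLa^{-2}\eta^{3/2})$.

There remain the triples with three equal indices, each of which contributes $O(a^{-2})$. We may therefore discard the zeros in close pairs, and the $O(L)$ zeros with ordinate within $1$ of $T$. Any other zero lies on the critical line, for otherwise it would be close to $1-\bar\rho$. (This observation is also used in [GLSS].) For such a zero every $t$ with $|t-\gamma|\le\eta/2L$ is good, because $\eta\ge A$. Its contribution is thus
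$$
\int_\R\frac{dv}{|a+iv|^2(a+iv)}+O(L^2/\eta^2)=\frac\pi{2a^2}\,(1+O(A)).
$$
Summing over these zeros proves the stated formula with $\Sigma^*$ in place of $X^*$. The same estimates give $\|\Sigma^*\|_3^3\ll L/a^2$, so \eqref{rem} and H\"older's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norh}]
Take $R\to\infty$. By \eqref{close} with $\eta=R^{-1/4}$, only $o(TL)$ zeros up to height $2T$ lie off the line. Each removes an interval of length at most $a$, which gives the bound for the omitted set. Cauchy's inequality in \eqref{V1} now gives $\|V_1\|_3=o(1)$.

Fix $A_0>0$ and let $A_0\le A\le B$. For good $t$, each factor in the denominator in \eqref{XY} is $\gg(1+|x_\rho|)/L$, so $X=LY(A)+O(LV_1+1)$. The other $t$ have measure $o(T)$, and $\|Y(A)\|_6\ll1$. Hence $\|X^*-LY(A)\|_3=o(L)$, and Proposition \ref{middle} gives the formula for $I^*$ in this range. For $A<A_0$, Proposition \ref{small} gives it with relative error $O(A_0^{1/2})+o(1)$. Let $A_0\to0$.

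Suppose that the condition on the zeros holds, and take $C=3B$. For large $T$, no zero with $|\gamma|\le T+1$ has $0<\beta-\half\le2B/L$. So $I=I^*$ for $a\le B/L$.

Suppose instead that infinitely many zeros have $0<(\beta-\half)\log|\gamma|\le C$. For such a zero choose $T$ with $\beta-\half=2C/\log T$; then $T\ge\gamma^2$. Keep $T$ fixed, put $a=\beta-\half+\epsilon$, and let $\epsilon\to0^+$. Near a zero $\beta+i\gamma'$ of multiplicity $m$, the real part of the integrand is
$$
\frac{m^3\epsilon}{(\epsilon^2+(t-\gamma')^2)^2}+O\Big(\frac1{\epsilon^2+(t-\gamma')^2}\Big).
$$
Thus $I(a,T)\to+\infty$, and \eqref{farmer} fails for some $a\in[2C/\log T,3C/\log T]$, for arbitrarily large $T$.
\end{proof}

\section{Limitations of the method}

We now prove Theorem \ref{models}. The idea is to divide the eigenvalues at random into small classes, and to perturb each class at a frequency too high for the rest of the density to detect.

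Put
$$
p(u)=K_n(u)^2=\frac1n\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)e(lu/n).
$$
Then $\int p=1$ and $\sum_{j\bmod n}p(u-j)=1$. Given the Haar points, assign to each $x_i$, independently, the color $j\in\Z/n\Z$ with probability $p(x_i-j)$.

Let $\Psi_q$ be a real trigonometric polynomial on $(\R/n\Z)^q$ which is symmetric, even, and bounded by $1$. We take $\Psi_q=0$ unless it is specified below. Define
$$
\omega(x)=\sum_{c\in(\Z/n\Z)^n}\ \prod_ip(x_i-c_i)\prod_{j\bmod n}\Big(1+\Psi_{|C_j|}\big((x_i-j)_{i\in C_j}\big)\Big),\qquad C_j=\{i:c_i=j\}.
$$
This is nonnegative. Our ensemble is the density $h\omega$, averaged over common translations. This averaging preserves agreement with Haar measure on any translation-invariant class of functions.

Say that a trigonometric polynomial is \emph{high} in $x_i$ if all its frequencies in that variable exceed $B+2$ in absolute value. Each $\Psi_q$ will be a sum of pieces, and each piece will be high in some of its variables. Expand the product over $j$ into products of pieces. The empty product contributes $1$ to $\omega$. Different colors involve disjoint sets of variables, and the frequencies of $p$ lie in $(-1,1)$. This gives the following rule.

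\begin{quote}
$(*)$ If $H(x)$ has frequencies only in $[-B-1,B+1]$ in the variable $x_i$, then every term containing a piece which is high in $x_i$ contributes zero to $\int H\omega$.
\end{quote}

The frequencies of $h$ in each variable lie in $(-1,1)$. Taking $H=h\,e(\xi\cdot x)$ in $(*)$, we see that $h\omega$ has mass $1$ and is $B$-exact.

\begin{proof}[Proof of Theorem \ref{models}(b)]
Let $q=m+1$, fix an integer $\Omega>B+2$, and take
$$
\Psi_q(v)=\frac1q\sum_{l=1}^q\cos2\pi\Omega(v_1+\dots+v_q-qv_l).
$$
This is high in all $q$ variables. By $(*)$, we have $\int H\omega=\int H$ whenever $H$ has frequencies in $[-2,2]$ in all but $m$ variables. So the correlations of order at most $m$ are unchanged.

For the ratios, put $Q(z)=\prod_l(1-w_lz)$, of degree $m'\le m$. The polynomials of degree less than $n$ have the basis $1,z,\dots,z^{m'-1},Q,zQ,\dots,z^{n-1-m'}Q$. Hence
$$
\prod_{i<j}(z_i-z_j)\Big/\prod_iQ(z_i)
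$$
is a constant multiple of a determinant $\det(f_k(z_i))$ in which all but $m'$ of the $f_k$ are polynomials of degree less than $n$. Expand it, and multiply by $\prod_{i<j}(\bar z_i-\bar z_j)\prod_lZ(u_l)$. This writes $h$ times \eqref{ratio} as a sum of functions $H$ of the kind just described. So the averages of \eqref{ratio} are unchanged.

Finally take $f=\Psi_q\phi$, where $\phi\ge0$ is a smooth symmetric test function with $\phi\ge1$ on $[0,\half]^q$. When we integrate $hf(x_{i_1},\dots,x_{i_q})$ against $\omega-1$, the only terms that survive $(*)$ have a single piece, whose class is $\{i_1,\dots,i_q\}$. So the average of $n^{-1}\sum'f$ increases by
$$
\int\Psi_q(v)^2\phi(v)\,\mathcal J(v)\,dv,
$$
where $\mathcal J(v)$ is the density, under Haar measure, for the points of color $0$ to be exactly $v_1,\dots,v_q$.

The points of color $0$ form a determinantal process with the positive semidefinite kernel $M(u,v)=\sqrt{p(u)}\,K_n(u-v)\sqrt{p(v)}$. We have
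$$
\operatorname{tr}M=1,\qquad\operatorname{tr}M^2=\frac1n\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)^3=\frac12+\frac1{2n^2}.
$$
Hence $\|M\|<\frac45$ and $\det(1-M)\ge e^{-5}$. The standard formula for these densities [So] gives
$$
\mathcal J(v)=\det(1-M)\,\det\Big(\frac M{1-M}(v_i,v_j)\Big)\ge e^{-5}\,W_{q,n}(v)\prod_ip(v_i),
$$
since $M/(1-M)-M$ is positive semidefinite. The increase is therefore bounded away from zero as $n\to\infty$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}(a)]
Let $Q_l(u,v)$ be $W_{2,n}(u,v)$ times the probability, given Haar points at $u$ and $v$, that exactly $l$ of the other points have color $0$. By inclusion--exclusion,
$$
Q_l(u,v)=\sum_{k\ge l}\frac{(-1)^{k-l}}{l!\,(k-l)!}\int W_{k+2,n}(u,v,\tau_1,\dots,\tau_k)\prod_{i\le k}p(\tau_i)\,d\tau.
$$
This function is symmetric and even, has frequencies in $(-1,1)$ in each variable, and satisfies $0\le Q_l\le1/l!$. By Bernstein's inequality its derivatives of any fixed order are $O(1/l!)$, uniformly in $n$. Also $p(u)\ll(1+u^2)^{-1}$ for $|u|\le n/2$. So, by dominated convergence, $Q_l$ converges locally uniformly as $n\to\infty$, and then so do its derivatives.

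Put $\partial=\partial_u-\partial_v$. We claim that for some $l\ne l'$ the limit of $Q_{l'}\partial Q_l-Q_l\partial Q_{l'}$ is not identically zero. In the limit,
$$
\sum_lQ_l=W_2,\qquad U:=\sum_llQ_l=\int_\R W_3(u,v,\tau)K(\tau)^2\,d\tau.
$$
If the claim were false, summing would give $W_2\,\partial U=U\,\partial W_2$. Then $U/W_2$ would be constant along the ray $(u,-u)$, $u>0$. Its limit along this ray is $\int K^2=1$. But $W_3(u,v,\tau)\le W_2(u,v)$, since these are Gram determinants of unit vectors, and the inequality is strict near $\tau=u$. So $U/W_2<1$, a contradiction.

Fix such $l,l'$, and an integer $\Omega>B+5$. Put
$$
w=Q_{l'}\partial_uQ_l-Q_l\partial_uQ_{l'},\qquad w_-(u,v)=w(u,v)-w(v,u),\qquad
\phi=\epsilon\sin\big(2\pi\Omega(u-v)\big)\,w_-.
$$
By the claim, $w_-$ has a nonzero limit. The function $\phi$ is symmetric and even. Take
$$
\Psi_{l+2}(v)=\sum_{i<k}(\phi\,Q_{l'})(v_i,v_k),\qquad\Psi_{l'+2}(v)=-\sum_{i<k}(\phi\,Q_l)(v_i,v_k).
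$$
For a small $\epsilon>0$, independent of $n$, these are bounded by $1$. Each piece is high in both its variables.

Let $F$ be continuous, and integrate $F(x_1,x_2)\,h$ or $F(x_1,x_2)\,\partial h/\partial x_1$ against $\omega-1$. By $(*)$, only the terms with a single piece, in the variables $x_1,x_2$, survive. Integrating out the other variables gives
\begin{align*}
n(n-1)\int Fh\,(\omega-1)&=\sum_j\iint F(u+j,v+j)\,p(u)p(v)\,\phi\,(Q_{l'}Q_l-Q_lQ_{l'})\,du\,dv=0,\\
n(n-1)\int F\frac{\partial h}{\partial x_1}(\omega-1)&=\sum_j\iint F(u+j,v+j)\,p(u)p(v)\,\phi\,w\,du\,dv.
\end{align*}
The first line shows that the pair correlation is unchanged.

Now multiply \eqref{loopid} by $\overline{X_n}\,(\omega-1)$ and integrate. The first sum in \eqref{loopid} gives a pair statistic, and so contributes zero. In the second sum the terms $y_j\bar y_j$ contribute zero by $(*)$, and the terms $y_j\bar y_k$ with $j\ne k$ are given by the second line above. Averaging over translations replaces $y_1\bar y_2$ by $\sum_{k\ge1}r^{2k}e(k(u-v)/n)$. Define
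$$
\mathcal V_n(\xi)=\iint_{[-n/2,n/2]^2}e(\xi(u-v))\,p(u)p(v)\,w_-\,w\,du\,dv.
$$
This is real because $w_-w$ is even, and it vanishes for $\xi\in n^{-1}\Z$ with $|\xi|\ge5$. Writing the sine as a difference of exponentials, we find that the average of $n^{-3}|X_n|^2X_n$ changes by
$$
\frac\epsilon{4\pi n}\sum_{k\ge1}e^{-2Ak/n}\,\mathcal V_n\Big(\frac kn-\Omega\Big).
$$
By dominated convergence $\mathcal V_n$ tends uniformly to a continuous function $\mathcal V$. So the change tends to
\begin{equation}\label{change}
\frac\epsilon{4\pi}\,e^{-2A\Omega}\int_{-5}^5e^{-2A\xi}\,\mathcal V(\xi)\,d\xi.
\end{equation}
Symmetrizing in $u$ and $v$ gives $\mathcal V(0)=\half\iint K(u)^2K(v)^2(\lim w_-)^2>0$. Hence \eqref{change} is an entire function of $A$ which is not identically zero. With Lemma \ref{loop}, this proves (a).
\end{proof}

Theorem \ref{models} is about ensembles, and says nothing directly about $\zeta$. It shows that a proof of \eqref{farmer} from GUE2, or of GUE3 from the two-over-two ratios conjecture, would need some property of $\zeta$ which these ensembles lack.

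Two gaps remain in Corollary \ref{cor}. We do not obtain \eqref{farmer} from RH alone for any $a$. Also, in the range between parts (i) and (ii) our asymptotic formula needs a rate in GUE3, and without one Theorem \ref{main} in general gives only an upper bound there. We have not optimized the exponent $9$, and we do not know whether the rate can be dispensed with.

\section{References}

\begingroup\parindent0pt

[BH] {\sl P.~Bourgade} and {\sl J.~Huang}, Loop equations characterize random matrix statistics, arXiv:2607.07617.

[CS] {\sl J.B.~Conrey} and {\sl N.C.~Snaith}, Triple correlation of the Riemann zeros, J. Th\'eor. Nombres Bordeaux {\bf 20} (2008), 61--106.

[F1] {\sl D.W.~Farmer}, Long mollifiers of the Riemann zeta-function, Mathematika {\bf 40} (1993).

[F2] {\sl D.W.~Farmer}, Mean values of $\zeta'/\zeta$ and the GUE hypothesis, arXiv:math/9412220.

[FGLL] {\sl D.W.~Farmer}, {\sl S.M.~Gonek}, {\sl Y.~Lee} and {\sl S.J.~Lester}, Mean values of $\zeta'/\zeta(s)$, correlations of zeros and the distribution of almost primes, Q. J. Math. {\bf 64} (2013), 1057--1089.

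[Fu] {\sl A.~Fujii}, On the zeros of Dirichlet $L$-functions I, Trans. Amer. Math. Soc. {\bf 196} (1974), 225--235.

[Ge] {\sl F.~Ge}, Mean values of the logarithmic derivative of the Riemann zeta-function near the critical line, arXiv:2211.08571.

[GGM] {\sl D.A.~Goldston}, {\sl S.M.~Gonek} and {\sl H.L.~Montgomery}, Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals, J. Reine Angew. Math. {\bf 537} (2001), 105--126.

[GLSS] {\sl D.A.~Goldston}, {\sl J.~Lee}, {\sl J.~Schettler} and {\sl A.I.~Suriajaya}, Pair correlation conjecture for the zeros of the Riemann zeta-function I: simple and critical zeros, arXiv:2503.15449.

[H] {\sl D.A.~Hejhal}, On the triple correlation of zeros of the zeta function, Internat. Math. Res. Notices (1994), 293--302.

[HKPV] {\sl J.B.~Hough}, {\sl M.~Krishnapur}, {\sl Y.~Peres} and {\sl B.~Vir\'ag}, Determinantal processes and independence, Probab. Surv. {\bf 3} (2006), 206--229.

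[LR] {\sl J.C.~Lagarias} and {\sl B.~Rodgers}, Higher correlations and the Alternative Hypothesis, arXiv:1905.12123.

[Le] {\sl S.J.~Lester}, The distribution of the logarithmic derivative of the Riemann zeta-function, arXiv:1308.3597.

[M] {\sl H.L.~Montgomery}, The pair correlation of zeros of the zeta function, Proc. Sympos. Pure Math. {\bf 24} (1973), 181--193.

[NN] {\sl J.~Najnudel} and {\sl A.~Nikeghbali}, Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes transforms, arXiv:2609.15862.

[R1] {\sl B.~Rodgers}, Arithmetic consequences of the GUE conjecture for zeta zeros, Michigan Math. J. {\bf 74} (2024), 899--976.

[R2] {\sl B.~Rodgers}, Tail bounds for counts of zeros and eigenvalues, and an application to ratios, arXiv:1502.05658.

[RS] {\sl Z.~Rudnick} and {\sl P.~Sarnak}, Zeros of principal $L$-functions and random matrix theory, Duke Math. J. {\bf 81} (1996), 269--322.

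[Se] {\sl A.~Selberg}, Contributions to the theory of the Riemann zeta-function, Arch. Math. Naturvid. {\bf 48} (1946), 89--155.

[So] {\sl A.~Soshnikov}, Determinantal random point fields, Russian Math. Surveys {\bf 55} (2000), 923--975.

[Ta] {\sl T.~Tao}, The alternative hypothesis for unitary matrices, blog post, 2019.

[T] {\sl E.C.~Titchmarsh}, The Theory of the Riemann Zeta-Function, second edition, revised by D.R.~Heath-Brown, Oxford, 1986.

[Ts] {\sl K.-M.~Tsang}, Some $\Omega$-theorems for the Riemann zeta-function, Acta Arith. {\bf 46} (1986), 369--395.

[Y] {\sl T.~Ye}, The ratios conjecture for the Riemann zeta function, arXiv:2612.38276.

\endgroup
\end{document}
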